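\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ovT}{\overline{\calT}}
\newcommand{\ovO}{\overline{\calO}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
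\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Cogen}{\operatorname{Cogen}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Torsion classes and bricks in codimension one]{Infinite lattices of torsion classes and bricks in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second brick-Brauer--Thrall conjecture predicts that an algebra with infinitely many torsion classes has infinitely many bricks of one dimension. Equivalently, some component of a module variety should contain a brick and have no dense orbit.

We prove this statement up to codimension one, for every finite dimensional algebra over an algebraically closed field. Either the conjecture holds for the algebra, or there are arbitrarily large bricks $B$ whose orbit closures contain a divisor with at least $\varepsilon\dim B$ parameters.

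The second alternative is impossible for tame algebras. We therefore obtain the conjecture itself for all tame algebras, together with Demonet's lattice point conjecture and Enomoto's semibrick conjecture. For wild algebras these conjectures are not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper we ask what causes a lattice of torsion classes to be infinite. Throughout, $\Lambda$ is a basic finite dimensional algebra over an algebraically closed field $k$, and $r$ is the number of simple $\Lambda$-modules. We write $\module\Lambda$ for the category of finite dimensional left modules, and $\tors\Lambda$ for its lattice of torsion classes.

Recall that a \emph{brick} is a module $M$ with $\End_\Lambda(M)=k$, and that a \emph{semibrick} is a set of pairwise $\Hom$-orthogonal bricks. Bricks correspond to the completely join-irreducible classes $\calT_M=\Filt(\Gen M)$, and semibricks give canonical join representations \cite{BCZ}. Barnard, Todorov and Zhu \cite{BTZ} proved that the $\kappa$-map of $\tors\Lambda$ is given by
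\[
\kappa(\calT_M)={}^\perp M=\{N:\Hom_\Lambda(N,M)=0\},
\]
and they studied its extension $\bar\kappa$ along canonical join representations. When $\tors\Lambda$ is finite, $\bar\kappa$ permutes the lattice, and the average number of canonical joinands along an orbit is $r/2$. For the Kronecker algebra this picture breaks down. A one-parameter family of bricks produces a torsion class with infinitely many canonical joinands, on which $\bar\kappa$ cannot be iterated.

It is expected that such families are the only source of infinite lattices. By \cite{DIJ}, $\tors\Lambda$ is infinite if and only if $\Lambda$ is \emph{brick-infinite}, that is, has infinitely many bricks up to isomorphism. For brick-infinite $\Lambda$, each of the following has been conjectured.
\begin{itemize}
\item \emph{Second brick-Brauer--Thrall conjecture} \cite{Mo,STV}. There are infinitely many bricks of the same dimension.
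\item \emph{Enomoto's conjecture} \cite[Conjecture~5.12]{En}. There is an infinite semibrick.
\item \emph{Demonet's conjecture} \cite[Question~3.49]{De}. Some integral weight is not the $g$-vector of a two-term presilting complex.
\end{itemize}
An algebra with the last property is called \emph{$E$-infinite}, and all others are \emph{$E$-finite}. Mousavand and Paquette \cite[Theorem~A]{MP3} recently proved that an $E$-infinite algebra has an infinite semibrick whose members all have the same dimension.

To state our main result we need some geometry. Let $\module(\Lambda,d)$ be the variety of $\Lambda$-module structures on $k^d$. The group $\GL_d$ acts on it by conjugation, and $\calO_M$ denotes the orbit of $M$. A \emph{brick component} is an irreducible component of some $\module(\Lambda,d)$ which contains a brick.

\begin{definition}
Let $Z\subseteq\module(\Lambda,d)$ be irreducible, closed and $\GL_d$-stable. Its \emph{number of parameters} is
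\[
p(Z):=\dim Z-\max\{\dim\calO_M: M\in Z\}.
\]
\end{definition}

Thus $p(Z)=0$ exactly when $Z$ has a dense orbit. If $B$ is a brick, then each irreducible component of $\ovO_B\setminus\calO_B$ has codimension one in $\ovO_B$ (Lemma~\ref{purity}). We call these components the \emph{boundary divisors} of $B$.

\begin{maintheorem}[Theorem~\ref{inpaperA}]\label{mainA}
Let $\Lambda$ be brick-infinite. Then at least one of the following holds.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $\Lambda$ is $E$-infinite, and so it satisfies all three conjectures.
\item There are a brick $L$, a number $\varepsilon>0$, and bricks $B$ of arbitrarily large dimension, each having a boundary divisor $\Delta$ such that
\[
p(\Delta)\ge\varepsilon\dim B
\]
and such that a general module in $\Delta$ has $L$ as a submodule.
\end{enumerate}
\end{maintheorem}

The second brick-Brauer--Thrall conjecture says that some brick component has no dense orbit. Theorem~\ref{mainA} gives this statement with a loss of one in the codimension, and with no hypothesis on the algebra.

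\begin{maincorollary}[Corollary~\ref{inpaperB}]\label{mainB}
If $\Lambda$ is brick-infinite, then some brick component contains an irreducible closed $\GL_d$-stable subset of codimension at most one which has no dense orbit.

More precisely, $\tors\Lambda$ is finite if and only if every brick component has a dense orbit and the numbers of parameters of the boundary divisors of bricks are bounded.
\end{maincorollary}

Over a tame algebra with finitely many bricks in each dimension, a boundary divisor has at most two parameters. This settles the three conjectures in the tame case.

\begin{maintheorem}[Theorem~\ref{inpaperC}]\label{mainC}
Let $\Lambda$ be tame. Then the following are equivalent.
\begin{enumerate}
\item The lattice $\tors\Lambda$ is infinite.
\item There are infinitely many bricks of the same dimension.
\item There is an infinite semibrick.
\item $\Lambda$ is $E$-infinite.
\end{enumerate}
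\end{maintheorem}

So for a tame algebra, either $\bar\kappa$ permutes a finite lattice, or some torsion class has infinitely many canonical joinands.

\begin{remark}
Theorem~\ref{mainA} falls short of the full conjectures. The general modules in the divisors of (b) are not bricks, and we do not know how to extract a family of bricks from them. We also know no algebra which satisfies (b) but not (a).
\end{remark}

\begin{remark}
The second brick-Brauer--Thrall conjecture was known for special biserial algebras \cite{STV}, for biserial algebras \cite{MP1}, and for algebras whose Krull--Gabriel dimension is defined \cite{Sch}. Its relation to the other two conjectures is studied in \cite{Pf,As2,MP3}, and \cite{MPs} is a survey. We know of no earlier published proof for all tame algebras.
\end{remark}

\begin{remark}
The closest earlier method is the $\tau$-convergence criterion of Mousavand and Paquette \cite{MP2}, recalled in the introduction of \cite{MP3}. It deduces $E$-infiniteness from a sequence of $\tau$-rigid modules whose endomorphism rings grow subquadratically. We also take a limit $\theta$ of $g$-vectors and look for an integral quadratic form which vanishes at $\theta$. The form given by the Cartan matrix of $\Lambda$ need not do so. The new step is to replace $\Lambda$ by a saturated sub-bimodule of $\End_k(B)$, for a large brick $B$, and to control this bimodule by the boundary of $\calO_B$.

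We borrow three further ideas. The use of an extremal torsion class which is not functorially finite is dual to an argument of Sentieri \cite{Se}. The last paragraph of the proof of Theorem~\ref{criterion} is Drozd's classical argument for weakly positive forms. Purity of the boundary of an affine orbit is a standard tool of invariant theory; see for instance \cite{BLMW}.
\end{remark}

Here is the plan of the paper. Section~\ref{background} collects the results on torsion classes and weights that we use. In Section~\ref{minimal sec} we construct a sequence of bricks and a limit weight. In Section~\ref{form sec} we prove an algebraic criterion for $E$-infiniteness. In Section~\ref{main sec} we relate this criterion to boundary divisors and prove Theorem~\ref{mainA}. Finally, Section~\ref{tame sec} treats tame algebras.

\section{Torsion Classes Background}\label{background}

\subsection{Functorially Finite Classes and Brick Labels}
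We write $D=\Hom_k(-,k)$. For a module $M$, let $\Gen M$ (respectively $\Cogen M$) be the class of quotients (respectively submodules) of the modules $M^s$. For a torsion class $\calT$, let $\calT^\perp$ be the corresponding torsion-free class. Cover relations in $\tors\Lambda$ are written $\calT\lessdot\calT'$.

\begin{theorem}\label{ff facts}
Let $\calT$ be a torsion class.
\begin{enumerate}
\item \cite{Sm} $\calT$ is functorially finite if and only if $\calT=\Gen C$ for some module $C$, if and only if $\calT^\perp=\Cogen K$ for some module $K$.
\item \cite[Theorems~1.2 and~1.4]{DIJ} $\Lambda$ is brick-finite if and only if $\tors\Lambda$ is finite, if and only if every torsion class is functorially finite.
\item \cite[Theorem~1.3]{DIJ} If $\calT$ is functorially finite and $\calT\subsetneq\calS$, then there is a functorially finite $\calT'$ with $\calT\lessdot\calT'\subseteq\calS$.
\item \cite{BCZ} For each cover relation $\calT\lessdot\calT'$ there is a brick $B\in\calT^\perp$, called its minimal extending module, with $\calT'=\Filt(\calT\cup\{B\})$.
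\end{enumerate}
\end{theorem}

\subsection{Weights and Presilting Complexes}
Let $e_1,\dots,e_r$ be a complete set of primitive orthogonal idempotents. A \emph{weight} is a vector $\theta\in\mathbb R^r$, evaluated on modules by $\theta(M)=\sum_a\theta(a)\dim e_aM$. We use the maximum norm, so that $|\theta(M)|\le\|\theta\|\dim M$. Set
\begin{align*}
\calT_\theta&=\{M:\theta(N)>0\text{ for every nonzero quotient }N\text{ of }M\},\\
\ovT_\theta&=\{M:\theta(N)\ge0\text{ for every quotient }N\text{ of }M\},\\
\calF_\theta&=\{M:\theta(N)<0\text{ for every nonzero submodule }N\text{ of }M\}.
\end{align*}
Then $\calT_\theta\subseteq\ovT_\theta$ are torsion classes and $\calF_\theta=\ovT_\theta^{\,\perp}$ \cite{BKT}. For fixed $M$, the conditions $M\in\calT_\theta$ and $M\in\calF_\theta$ are open in $\theta$. A nonzero module $M$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta$ is negative on its nonzero proper submodules.

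\begin{lemma}\label{gap}
If $C\in\calT_\theta$, then there is $\delta>0$ such that $\eta(M)\ge\delta\dim M$ for all $M\in\Gen C$ and all $\eta$ in a neighborhood of $\theta$. If $K\in\calF_\theta$, then there is $\delta>0$ such that $\theta(M)\le-\delta\dim M$ for all $M\in\Cogen K$.
\end{lemma}
\begin{proof}
Each module in $\Gen C$ is filtered by nonzero quotients of $C$. These have finitely many dimension vectors, and $\theta$ is positive on each of them. The second statement is dual.
\end{proof}

Let $X=(X^{-1}\to X^0)$ be a two-term complex of finitely generated projective modules. For a module $M$, denote the kernel and the cokernel of
\[
\Hom_\Lambda(X^0,M)\to\Hom_\Lambda(X^{-1},M)
\]
by $\Hom(X,M)$ and $E(X,M)$. So $\Hom(X,M)=\Hom_\Lambda(H^0X,M)$, and $E(X,-)$ is right exact. The \emph{$g$-vector} of $X$ is the integral weight
\[
g^X(M)=\dim\Hom(X,M)-\dim E(X,M).
\]
The complex $X$ is \emph{presilting} if $E(X,H^0X)=0$. We consider complexes up to homotopy. For a right module $W$, adjunction gives
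\begin{equation}\label{duality}
H^0(W\otimes_\Lambda X)\cong D\Hom(X,DW),\qquad
H^{-1}(W\otimes_\Lambda X)\cong DE(X,DW).
\end{equation}

\begin{theorem}\label{silting facts}
Let $X$ be presilting, and let $\theta$ be a combination, with strictly positive coefficients, of the $g$-vectors of the indecomposable summands of $X$.
\begin{enumerate}
\item \cite[Proposition~3.3]{Yu}, \cite[Proposition~3.27]{BST} We have $\calT_\theta=\Gen H^0X$ and $\ovT_\theta=\{M:E(X,M)=0\}$. Both classes are functorially finite.
\item \cite[Proposition~3.11]{As1}, \cite{DIJ} These two classes determine $\add X$.
\item \cite{BST} There are at most $r$ isoclasses of $\theta$-stable modules.
\item \cite{AIR} Every cover relation of functorially finite torsion classes has the form $\calT_\theta\lessdot\ovT_\theta$ for some such $X$ and $\theta$.
\item \cite[Theorem~3.1]{As2} Every weight $\theta$ for which $\calT_\theta$ is functorially finite arises in this way from some presilting $X$.
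\end{enumerate}
\end{theorem}

\begin{remark}\label{quotient}
If $X$ is presilting and $J$ is an ideal, then $\Lambda/J\otimes_\Lambda X$ is presilting over $\Lambda/J$, because $E(X,-)$ is right exact. Hence quotients of $E$-finite algebras are $E$-finite.
\end{remark}

\section{A Minimal Infinite Torsion Class}\label{minimal sec}
In this section $\Lambda$ is brick-infinite. We construct a torsion class $\calU$, bricks $B_m$ and a weight $\theta$, which remain fixed until the proof of Theorem~\ref{mainA} is complete.

\subsection{A Chain of Cover Relations}

\begin{proposition}\label{chain}
There is a torsion class $\calU$ which is not functorially finite, while all torsion classes properly contained in it are functorially finite. It is the union of a chain of functorially finite classes
\[
0=\calU_0\lessdot\calU_1\lessdot\calU_2\lessdot\cdots,
\]
and every torsion class properly contained in $\calU$ is contained in some $\calU_j$.
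\end{proposition}
\begin{proof}
Consider a chain of torsion classes $\calS_\alpha$, none of them functorially finite, with intersection $\calS$. Then $\calS^\perp=\bigcup\calS_\alpha^\perp$. If $\calS^\perp=\Cogen K$, then $K$ lies in some $\calS_\alpha^\perp$, which gives $\calS=\calS_\alpha$, a contradiction. So $\calS$ is not functorially finite. Now $\calU$ exists by Theorem~\ref{ff facts}(2) and Zorn's lemma.

Theorem~\ref{ff facts}(3) gives an infinite chain $(\calU_j)$ inside $\calU$. Its union is a torsion class which is not of the form $\Gen C$, so it equals $\calU$. A torsion class properly contained in $\calU$ has the form $\Gen C$, and $C$ belongs to some $\calU_j$.
\end{proof}

Write $\calU_j=\Gen C_j$, and let $B_m$ be the minimal extending module of $\calU_{m-1}\lessdot\calU_m$.

\subsection{The Kappa Map and Homomorphisms from Large Bricks}
For a brick $L\in\calU$, the meet $\calU\wedge\kappa(\calT_L)$ is strictly smaller than $\calU$. This forces the bricks $B_m$ to have many maps to $L$.

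\begin{lemma}\label{linear}
Let $L\in\calU$ be a brick. There is $c>0$ such that
\[
\dim\Hom_\Lambda(B_m,L)\ge c\dim B_m\quad\text{for all large }m.
\]
\end{lemma}
\begin{proof}
Let $\calS=\calU\cap{}^\perp L$. Since $L\notin\calS$, Proposition~\ref{chain} shows that $\calS^\perp=\Cogen K$ for some $K$, and that $\calS\subseteq\calU_{m-1}$ for large $m$. For such $m$ the brick $B=B_m$ lies in $\Cogen K$. Therefore
\[
\dim B\le\dim K\cdot\dim\Hom_\Lambda(B,K).
\]
Put $h=\dim\Hom_\Lambda(B,L)$. Choose $h$ elements of $B$ such that no nonzero map $B\to L$ vanishes on all of them, and let $N$ be the submodule they generate. Then $B/N\in\calS$, so $\Hom_\Lambda(B/N,K)=0$. Thus a map $B\to K$ is determined by its values on these $h$ elements. We conclude that $\dim B\le h(\dim K)^2$.
\end{proof}

\subsection{The Limit Weight}
By Theorem~\ref{silting facts}(4), there are presilting complexes $Y_m$ with $\calU_{m-1}=\Gen H^0Y_m$ and $\calU_m=\{M:E(Y_m,M)=0\}$. The categories $\add Y_m$ are distinct, so together they contain infinitely many indecomposables. Choose an infinite set $I\subseteq\mathbb N$ and pairwise non-isomorphic indecomposable summands $X_m$ of $Y_m$, for $m\in I$. Put
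\[
g_m=g^{X_m},\qquad\theta_m=g_m/\|g_m\|.
\]
After shrinking $I$, we may assume that $\theta_m$ converges to a weight $\theta$ of norm one. Since $E(X_m,-)$ vanishes on $\calU_m$, and $\Hom(X_m,-)$ vanishes on $\calU_{m-1}^\perp$, we have
\begin{gather}
\theta_m\ge0\text{ on }\calU_m,\qquad\theta_m\le0\text{ on }\calU_{m-1}^\perp,\label{signs}\\
\Hom(X_m,B_m)=0=E(X_m,B_m).\label{acyclic}
\end{gather}

\begin{proposition}\label{limit}
We have $\calT_\theta=\calU$. Moreover, $\dim B_m\to\infty$ as $m\to\infty$ in $I$.
\end{proposition}
\begin{proof}
By \eqref{signs}, $\theta\le0$ on $\calU^\perp$. Hence $\calT_\theta\subseteq\calU$. Suppose that this inclusion is proper. Then $\calT_\theta$ is functorially finite, so $\theta$ arises from a nonzero presilting complex $Y$ by Theorem~\ref{silting facts}(5). In particular, $\calT_\theta=\Gen H^0Y$ and $\calF_\theta=\Cogen K$ for some $K$. For large $m\in I$ we have $H^0Y\in\calT_{\theta_m}$ and $K\in\calF_{\theta_m}$, so
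\[
\calT_\theta\subseteq\calT_{\theta_m}\subseteq\ovT_{\theta_m}\subseteq\ovT_\theta.
\]
By Theorem~\ref{silting facts}(1), these inclusions give $E(X_m,H^0Y)=0=E(Y,H^0X_m)$. Thus $X_m\oplus Y$ is presilting, and it determines the same two torsion classes as $X_m$. Theorem~\ref{silting facts}(2) now gives $Y\in\add X_m$ for all large $m\in I$. This is impossible, since the $X_m$ are indecomposable and pairwise non-isomorphic.

Finally, suppose that infinitely many $B_m$ with $m\in I$ have the same dimension vector. As $\theta_m(B_m)=0$, the weight $\theta$ vanishes on this vector. This contradicts $B_m\in\calT_\theta$.
\end{proof}

\section{Bimodules and Quadratic Forms}\label{form sec}
In this section $\Lambda$ is \emph{minimal} brick-infinite, meaning that its proper quotients are brick-finite. Fix a nonzero element $z$ in the last nonzero power of the radical of $\Lambda$. Then $\Lambda/\Lambda z\Lambda$ is brick-finite, and every module $M$ satisfies
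\begin{equation}\label{z}
zM\subseteq\soc M,\qquad z\soc M=0.
\end{equation}

\subsection{Saturated Bimodules}
A finite dimensional $\Lambda$-bimodule $R$ gives two left modules. One is $R$ itself. The other is $DR$, on which $\Lambda$ acts through the right action on $R$. Statements such as $R\in\calU$ or $DR\in\calF_\theta$ refer to these structures. We attach to $R$ the integral bilinear form
\[
\langle\xi,\eta\rangle_R=\sum_{a,b}\xi(a)\,\eta(b)\dim e_aRe_b .
\]
For a two-term complex $X$ and a weight $\xi$, we have
\begin{equation}\label{euler}
\langle\xi,g^X\rangle_R=\xi\bigl(H^0(R\otimes_\Lambda X)\bigr)-\xi\bigl(H^{-1}(R\otimes_\Lambda X)\bigr).
\end{equation}

Let $\Gamma_m=\End_k(B_m)$, and let $\Lambda_m\subseteq\Gamma_m$ be the image of $\Lambda$. Both $\Gamma_m$ and $D\Gamma_m$ are direct sums of copies of $B_m$. So every sub-bimodule $R\subseteq\Gamma_m$ satisfies
\begin{equation}\label{sub}
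R\in\calU_{m-1}^\perp,\qquad DR\in\calU=\calT_\theta.
\end{equation}

\begin{definition}\label{saturation}
For $j<m$, let $R_{j,m}$ be a bimodule of maximal dimension among the sub-bimodules $\Lambda_m\subseteq R\subseteq\Gamma_m$ such that
\[
R/\Lambda_m\in\calU_j\quad\text{and}\quad D(R/\Lambda_m)\in\calF_\theta.
\]
\end{definition}

\begin{remark}\label{saturated}
The classes $\calU_j$ and $\calF_\theta$ are closed under extensions. Hence $\Gamma_m/R_{j,m}$ has no nonzero sub-bimodule $Q$ with $Q\in\calU_j$ and $DQ\in\calF_\theta$.
\end{remark}

\subsection{A Uniform Bound}
The point of the next lemma is that the bound does not depend on $j$.

\begin{lemma}\label{bound}
There are $N_0$ and $m_0$ with the following property. If $m\in I$, $m>\max(j,m_0)$ and $zR_{j,m}z=0$, then $\dim R_{j,m}\le N_0$.
\end{lemma}
\begin{proof}
The modules in $\calU$ which are killed by $z$ form a torsion class over the brick-finite algebra $\Lambda/\Lambda z\Lambda$. This class is generated by one module, so it is contained in some $\calU_i$. Similarly, the modules in $\calF_\theta$ which are killed by $z$ are cogenerated by one module. By Lemma~\ref{gap}, there are $\delta>0$ and $m_0$ such that
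\begin{align*}
\theta_m(M)&\ge\delta\dim M&&\text{for }M\in\calU_i\text{ and }m\in I,\ m>m_0,\\
\theta(M)&\le-\delta\dim M&&\text{for }M\in\calF_\theta\text{ with }zM=0.
\end{align*}

Put $R=R_{j,m}$ and $Q=R/\Lambda_m$. Let $Q'$ be the largest left submodule of $Q$ which lies in $\calU_i$. It is stable under all endomorphisms of the left module $Q$, so it is a sub-bimodule. Put $Q''=Q/Q'$. Then $Q''\in\calU_j\cap\calU_i^\perp$.

By \eqref{signs} and \eqref{sub}, we have $\theta_m(R)\le0$ and $\theta_m(Q'')\ge0$. Therefore
\[
\delta\dim Q'\le\theta_m(Q')\le-\theta_m(\Lambda_m)\le\dim\Lambda.
\]

Next consider $Q''z$. It is the image of an endomorphism of the left module $Q''$, so it lies in $\calU\cap\calU_i^\perp$. It is killed by $z$ on the left because $zRz=0$, so it also lies in $\calU_i$. Hence $Q''z=0$. Thus $DQ''$ is killed by $z$, and it is a submodule of $DQ\in\calF_\theta$. Using \eqref{sub} again, we get
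\[
0\le\theta(DR)=\theta(DQ'')+\theta(DQ')+\theta(D\Lambda_m)\le-\delta\dim Q''+\dim Q'+\dim\Lambda.
\]
The last two displays bound $\dim Q'$ and $\dim Q''$ in terms of $\delta$ and $\dim\Lambda$.
\end{proof}

\subsection{A Criterion for $E$-Infiniteness}
We now estimate the forms of the bimodules $R_{j,m}$ from both sides. The upper estimate uses saturation.

\begin{lemma}\label{upper}
Fix $j\in I$. Suppose that $R_{j,m}$ has the same bilinear form $\langle-,-\rangle$ for infinitely many $m\in I$. Then $\langle\theta_j,\theta\rangle\le0$.
\end{lemma}
\begin{proof}
Let $m>j$ be one of these indices. Put $R=R_{j,m}$, $Z=\Gamma_m/R$, $C=C_j$ and $M=H^0(R\otimes_\Lambda X_m)$. Note that $\dim R$ does not depend on $m$. The complex $\Gamma_m\otimes_\Lambda X_m$ is acyclic by \eqref{duality} and \eqref{acyclic}. So the sequence $0\to R\to\Gamma_m\to Z\to0$ gives
\[
H^{-1}(R\otimes_\Lambda X_m)=0,\qquad M\cong H^{-1}(Z\otimes_\Lambda X_m).
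\]
In particular, $\theta_j(M)=\langle\theta_j,g_m\rangle$ by \eqref{euler}.

Let $W=\Hom_\Lambda(C,Z)$, which is a right module through the right action on $Z$. Since $\Hom_\Lambda(C,-)$ is left exact and the terms of $X_m$ are projective,
\begin{equation}\label{homCM}
\Hom_\Lambda(C,M)\cong H^{-1}(W\otimes_\Lambda X_m)\cong DE(X_m,DW).
\end{equation}
We have $\Hom_\Lambda(C,\Gamma_m)=0$ because $m>j$. Hence $W$ embeds in $\Ext^1_\Lambda(C,R)$, and so $\dim W\le w$ for a constant $w$ which does not depend on $m$.

We claim that $DW\in\ovT_\theta$. If not, then $DW$ has a nonzero quotient in $\calF_\theta$. This quotient is $DW'$ for a right submodule $W'\subseteq W$. Let $Q$ be the image of the evaluation map $C\otimes_kW'\to Z$. Then $Q$ is a nonzero sub-bimodule of $Z$, with $Q\in\Gen C=\calU_j$ and $DQ\in\Cogen DW'\subseteq\calF_\theta$. This contradicts Remark~\ref{saturated} and proves the claim.

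Let $N$ be the largest quotient of $DW$ which lies in $\calF_{\theta_m}$. By Theorem~\ref{silting facts}(1), we have $E(X_m,DW)\cong E(X_m,N)$ and $\Hom(X_m,N)=0$. By the claim, $\theta(N)\ge0$. So \eqref{homCM} gives
\[
\dim\Hom_\Lambda(C,M)=-g_m(N)\le\|g_m\|\bigl(\theta(N)-\theta_m(N)\bigr)\le w\,\|g_m\|\,\|\theta-\theta_m\|.
\]
Let $M'$ be the sum of the images of all maps $C\to M$. Then $M/M'\in\calU_j^\perp$, so $\theta_j(M/M')\le0$ by \eqref{signs}. Also $\dim M'\le\dim C\cdot\dim\Hom_\Lambda(C,M)$. Therefore
\[
\langle\theta_j,\theta_m\rangle=\frac{\theta_j(M)}{\|g_m\|}\le\frac{\dim M'}{\|g_m\|}\le w\dim C\cdot\|\theta-\theta_m\|.
\]
The lemma follows by letting $m\to\infty$.
\end{proof}

\begin{lemma}\label{lower}
Let $R=R_{j,m}$. There is an open cone $\Omega$ containing $\theta$ such that $\langle g,g\rangle_R>0$ whenever $g\in\Omega$ is the $g$-vector of a presilting complex.
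\end{lemma}
\begin{proof}
Put $Q=R/\Lambda_m$ and
\[
\Omega=\{\eta: DR\in\calT_\eta\text{ and }DQ\in\calF_\eta\}.
\]
This is an open cone, and it contains $\theta$ by \eqref{sub} and Definition~\ref{saturation}. Let $X$ be presilting with $g=g^X\in\Omega$. By Theorem~\ref{silting facts}(1), we have $E(X,DR)=0$, $\Hom(X,DR)\ne0$ and $\Hom(X,DQ)=0$. So \eqref{duality} gives
\[
H^{-1}(R\otimes_\Lambda X)=0,\qquad M:=H^0(R\otimes_\Lambda X)\ne0,\qquad H^0(Q\otimes_\Lambda X)=0.
\]
Tensoring $\Lambda\to R\to Q\to0$ with $H^0X$ shows that $M$ is a quotient of $H^0X$. Hence $M$ is a nonzero module in $\calT_g$, and $\langle g,g\rangle_R=g(M)>0$ by \eqref{euler}.
\end{proof}

\begin{theorem}\label{criterion}
Let $\Lambda$ be minimal brick-infinite. Suppose that for every $j$ there are infinitely many $m\in I$ with $zR_{j,m}z=0$. Then $\Lambda$ is $E$-infinite.
\end{theorem}
\begin{proof}
Bimodules of dimension at most $N_0$ have only finitely many bilinear forms. By Lemma~\ref{bound}, for each $j\in I$ one of these forms is the form of $R_{j,m}$ for infinitely many $m\in I$. A single form $\langle-,-\rangle$ occurs in this way for infinitely many $j\in I$. For these $j$, Lemma~\ref{upper} gives $\langle\theta_j,\theta\rangle\le0$. So the quadratic form $q(\eta)=\langle\eta,\eta\rangle$ satisfies $q(\theta)\le0$.

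Suppose that $\Lambda$ is $E$-finite. By Lemma~\ref{lower}, $q$ is positive at every integral point of an open cone $\Omega$ containing $\theta$. It is then positive at every rational point of $\Omega$, and nonnegative on all of $\Omega$. Thus $q$ has a local minimum at $\theta$, so $\theta$ lies in the kernel of the symmetrization of $\langle-,-\rangle$. This kernel is defined over $\mathbb Q$, so it contains a rational point of $\Omega$. But $q$ vanishes on the kernel, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{mainA}}\label{main sec}
By \eqref{z}, the hypothesis of Theorem~\ref{criterion} holds if the operators in $R_{j,m}$ preserve the socle of $B_m$. In this section we show that any failure of this is detected by a boundary divisor.

\subsection{Boundary Divisors}

\begin{lemma}\label{purity}
Let $B$ be a brick of dimension $d$, and let $\Delta$ be an irreducible component of $\ovO_B\setminus\calO_B$. Then $\dim\ovO_B=d^2-1$ and $\dim\Delta=d^2-2$. For a general module $M\in\Delta$,
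\[
p(\Delta)=\dim\End_\Lambda(M)-2.
\]
\end{lemma}
\begin{proof}
The scheme-theoretic stabilizer of a module $M$ is the unit group of $\End_\Lambda(M)$. So $\dim\calO_M=d^2-\dim\End_\Lambda(M)$, and the orbit map identifies $\calO_B$ with the affine variety $\PGL_d$. The complement of a nonempty affine open subset of an irreducible variety has pure codimension one \cite[21.12.7]{EGA}. The statements follow.
\end{proof}

\begin{example}
Let $\Lambda$ be the Kronecker algebra, and let $I_m$ be the indecomposable preinjective module of dimension $2m+1$. For $m\ge1$, the brick $I_m$ has one boundary divisor $\Delta$. Its general member is the direct sum of $I_{m-1}$ and a regular module of dimension two. This sum has a three-dimensional endomorphism ring, and $p(\Delta)=1$.
\end{example}

\begin{proposition}\label{extension}
Let $B$ be a brick, and let $\Lambda_B$ be the image of $\Lambda$ in $\End_k(B)$. Let $C$ be a module such that every boundary divisor of $B$ contains a module $M$ with $\Hom_\Lambda(C,M)=0$. Let $\Lambda_B\subseteq R\subseteq\End_k(B)$ be a left submodule with $R/\Lambda_B\in\Gen C$. Then every $y\in R$ maps each submodule of $B$ into itself.
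\end{proposition}
\begin{proof}
Identify $B$ with $k^d$. Let $A$ be the coordinate ring of $\ovO_B$, let $F$ be its field of fractions, and let $\rho:\Lambda\to\Mat_d(A)$ be the tautological representation. Since $\calO_B\cong\PGL_d$, each $y\in\End_k(B)$ defines a regular map
\[
\tilde y:\calO_B\to\Mat_d(k),\qquad h\cdot B\mapsto hyh^{-1}.
\]
The assignment $y\mapsto\tilde y$ is an algebra homomorphism $\End_k(B)\to\Mat_d(F)$. It sends the action of $\lambda\in\Lambda$ on $B$ to $\rho(\lambda)$.

We claim that for $y\in R$ the entries of $\tilde y$ are integral over $A$. The integral closure of $A$ is the intersection of the local rings $V$ of the prime divisors of the normalization of $\ovO_B$. Normalization is finite, so such a divisor maps onto a prime divisor $\Delta$ of $\ovO_B$. If $\Delta$ meets $\calO_B$, then $\tilde y\in\Mat_d(V)$.

Otherwise $\Delta$ is a boundary divisor. Let $\pi$ be a uniformizer of $V$, and consider the $\Lambda$-module $G=(V/\pi V)^d$. The space $\Hom_\Lambda(C,G)$ is the kernel of a matrix over $A$, reduced to the field $V/\pi V$, which extends the function field of $\Delta$. By hypothesis, this matrix has zero kernel at some point of $\Delta$. Hence $\Hom_\Lambda(C,G)=0$. The left $\Lambda$-module $\Mat_d(F)/\Mat_d(V)$ is the union of the submodules $\pi^{-i}\Mat_d(V)/\Mat_d(V)$, each of which is filtered by copies of $G$. So it receives no nonzero map from a module in $\Gen C$. In particular, the $\Lambda$-linear map
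\[
R/\Lambda_B\to\Mat_d(F)/\Mat_d(V)
\]
induced by $y\mapsto\tilde y$ is zero. This proves the claim.

Now let $B'\subseteq B$ be a submodule. Choose a vector space complement, and let $h_t$ act by $t$ on $B'$ and by $1$ on the complement. In block form,
\[
h_t\begin{pmatrix}y_{11}&y_{12}\\ y_{21}&y_{22}\end{pmatrix}h_t^{-1}
=\begin{pmatrix}y_{11}&t\,y_{12}\\ t^{-1}y_{21}&y_{22}\end{pmatrix}.
\]
The elements of $\Lambda_B$ have zero lower left block. So $t\mapsto h_t\cdot B$ extends to a morphism $\mathbb A^1\to\ovO_B$. For $y\in R$, pull back the integral equations for $\tilde y$ along this morphism. We find that the entries of $h_tyh_t^{-1}$ are Laurent polynomials which are integral over $k[t]$. Hence they are polynomials, and $y_{21}=0$.
\end{proof}

\subsection{Theorem A and Corollary B}
We restate the two results and prove them.

\begin{theorem}[Theorem~\ref{mainA}]\label{inpaperA}
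Let $\Lambda$ be brick-infinite and $E$-finite. Then there are a brick $L$, a number $\varepsilon>0$, and bricks $B$ of arbitrarily large dimension, each having a boundary divisor $\Delta$ such that $p(\Delta)\ge\varepsilon\dim B$ and such that a general module in $\Delta$ has $L$ as a submodule.
\end{theorem}
\begin{proof}
For an ideal $J$, the variety $\module(\Lambda/J,d)$ is closed in $\module(\Lambda,d)$. So the boundary divisors of a $\Lambda/J$-brick are the same over both algebras. By Remark~\ref{quotient}, we may therefore assume that $\Lambda$ is minimal brick-infinite.

By Theorem~\ref{criterion}, there is an index $j$ such that $zR_{j,m}z\ne0$ for all large $m\in I$. For such $m$, \eqref{z} shows that some element of $R_{j,m}$ does not preserve $\soc B_m$. By Proposition~\ref{extension}, the brick $B_m$ has a boundary divisor $\Delta_m$ such that $\Hom_\Lambda(C_j,M)\ne0$ for every $M\in\Delta_m$.

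Let $i$ be the least index such that $\Hom_\Lambda(C_i,M)\ne0$ for every $M\in\Delta_m$. Then $1\le i\le j$. After passing to an infinite subset of $I$, we may assume that $i$ does not depend on $m$. Put $L=B_i$. By upper semicontinuity of $\Hom$, a general $M\in\Delta_m$ lies in $\calU_{i-1}^\perp$. It also has a nonzero submodule in $\calU_i=\Filt(\calU_{i-1}\cup\{L\})$. The first nonzero step of a filtration of this submodule cannot lie in $\calU_{i-1}$. So $L$ is a submodule of $M$.

Since $M\in\ovO_{B_m}$, upper semicontinuity and Lemma~\ref{linear} give
\[
\dim\End_\Lambda(M)\ge\dim\Hom_\Lambda(M,L)\ge\dim\Hom_\Lambda(B_m,L)\ge c\dim B_m
\]
for large $m$. By Lemma~\ref{purity}, $p(\Delta_m)\ge c\dim B_m-2$. As $\dim B_m\to\infty$ by Proposition~\ref{limit}, we may take $\varepsilon=c/2$.
\end{proof}

\begin{corollary}[Corollary~\ref{mainB}]\label{inpaperB}
The lattice $\tors\Lambda$ is finite if and only if every brick component has a dense orbit and the numbers of parameters of the boundary divisors of bricks are bounded.

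In particular, if $\Lambda$ is brick-infinite, then some brick component contains an irreducible closed $\GL_d$-stable subset of codimension at most one which has no dense orbit.
\end{corollary}
\begin{proof}
The bricks form an open subset of $\module(\Lambda,d)$, and their orbits have the largest possible dimension $d^2-1$. So every brick component has a dense orbit if and only if there are finitely many bricks in each dimension. In that case the brick components are exactly the varieties $\ovO_B$, and $\Lambda$ is $E$-finite by \cite[Theorem~A]{MP3}. If $\Lambda$ is moreover brick-infinite, then the numbers $p(\Delta)$ are unbounded by Theorem~\ref{inpaperA}. If $\Lambda$ is brick-finite, then there are only finitely many boundary divisors. Both statements follow.
\end{proof}

\section{Tame Algebras}\label{tame sec}

\subsection{Parameters of Boundary Divisors}
Recall that $\Lambda$ is \emph{tame} if, in each dimension, all but finitely many isoclasses of indecomposable modules occur in finitely many algebraic families parametrized by the affine line.

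\begin{lemma}\label{two}
Suppose that $\Lambda$ is tame and has finitely many bricks in each dimension. Then $p(\Delta)\le2$ for every boundary divisor $\Delta$ of a brick.
\end{lemma}
\begin{proof}
Let $\Delta\subseteq\module(\Lambda,d)$. Let $\Delta^\circ$ be the dense open subset on which $\dim\End_\Lambda(M)$ takes its minimal value $e$. An indecomposable module which is not a brick has an endomorphism ring of dimension at least two. So a module in $\Delta^\circ$ has at most $e/2$ indecomposable summands which are not bricks, counted with multiplicity. There are only finitely many choices for its other summands.

By tameness, the modules in $\Delta^\circ$ therefore occur, up to isomorphism, in finitely many algebraic families of dimension at most $e/2$. Their orbits have dimension $d^2-e$. Hence $\dim\Delta\le d^2-e+e/2$, that is, $p(\Delta)\le e/2$. By Lemma~\ref{purity}, $p(\Delta)=e-2$. It follows that $e\le4$ and $p(\Delta)\le2$.
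\end{proof}

\subsection{Theorem C}

\begin{theorem}[Theorem~\ref{mainC}]\label{inpaperC}
Let $\Lambda$ be tame. Then the following are equivalent.
\begin{enumerate}
\item The lattice $\tors\Lambda$ is infinite.
\item There are infinitely many bricks of the same dimension.
\item There is an infinite semibrick.
\item $\Lambda$ is $E$-infinite.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem~A]{MP3}, (4) implies (2) and (3). Each of (2) and (3) implies (1) by Theorem~\ref{ff facts}(2). If (2) fails, then Lemma~\ref{two} and Corollary~\ref{inpaperB} show that $\tors\Lambda$ is finite. So (1) implies (2).

It remains to see that (2) implies (4). This is known \cite{CKW,Pf}, and we recall the argument. By Crawley-Boevey \cite[Theorem~D]{CB}, all but finitely many indecomposables $B$ of a given dimension satisfy $\tau B\cong B$. For such a brick $B$, the $g$-vector of a minimal projective presentation is
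\[
g(N)=\dim\Hom_\Lambda(B,N)-\dim\Hom_\Lambda(N,\tau B).
\]
It vanishes on $B$ and is negative on each nonzero proper submodule of $B$. So $B$ is $g$-stable. Only finitely many $g$-vectors arise from modules of a fixed dimension. Hence some integral weight has infinitely many stable modules. By Theorem~\ref{silting facts}(3), it is not the $g$-vector of a presilting complex.
\end{proof}

\end{document}
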